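\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Spontaneous Convection in the Ghost Effect System]{Spontaneous Convection and Non-uniqueness for the Steady Ghost Effect System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ghost effect system describes a gas at small Mach and Knudsen numbers when the temperature varies by a finite amount. Its steady problem is known to be well posed for nearly constant wall temperature. We prove that uniqueness fails for large variations. This happens between two coaxial cylinders at rest, each at a uniform temperature and without gravity, where the classical theory predicts pure heat conduction. If the inner cylinder is thin and cold, steady convective flows bifurcate from the conduction state near explicit critical temperature ratios, and the conduction state is spectrally unstable at every ratio above the first critical one. For hard spheres this ratio is about $21.4$. We also obtain smooth bounded domains in $\R^3$ with at least three steady solutions for the same data. The effect occurs for every positive thermal stress coefficient, and it disappears when the thermal stress is dropped, as it is in the low Mach number limit of the Navier--Stokes equations.
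\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Main Result}

\subsection{Introduction}
The steady ghost effect system, also called the Kogan--Galkin--Fridlender system, is
\begin{equation}\label{ge0}
\left\{\begin{aligned}
&\rho T=P,\qquad \dv(\rho u)=0,\qquad \dv(\varkappa(T)\nabla T)=P\dv u,\\
&\rho(u\cdot\nabla)u+\nabla p=\dv\Big[2\mu(T)D(u)-\frac{\varpi_1(T)}{P}\nabla^2T-\frac{\varpi_2(T)}{P}\nabla T\otimes\nabla T\Big].
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $T$ the temperature, $P>0$ a constant, and $u$ the velocity divided by the Knudsen number. We write $D(u)=\frac12(\nabla u+\nabla u^{t})$ and include all isotropic stresses in $p$. The terms with $\varpi_1,\varpi_2$ form the thermal stress. The system arises from the Boltzmann equation when the Mach and Knudsen numbers tend to zero at the same rate \cite{KGF,Bob,Sone,BLUY}. On a wall at rest, $T$ is prescribed and $u$ is proportional to the tangential gradient of $T$.

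Replacing $(\rho,u)$ by $(\rho/P,Pu)$, we may take $P=1$. Modulo gradients, the thermal stress exerts the force $\dv[(\varpi_1'-\varpi_2)\nabla T\otimes\nabla T]$. For hard spheres, inverse power laws and the BGK model, $\mu$ and $\varkappa$ are multiples of a power $T^s$, and $\varpi_1'-\varpi_2$ is a multiple of $T^{2s-1}$. After a rescaling of $u$, \eqref{ge0} becomes
\begin{equation}\label{ge}
\left\{\begin{aligned}
&\dv(u/T)=0,\qquad \dv(T^s\nabla T)=\dv u,\\
&T^{-1}(u\cdot\nabla)u+\nabla p=\Pra\,\dv\big[2T^sD(u)+\sigma T^{2s-1}\nabla T\otimes\nabla T\big],
\end{aligned}\right.
\end{equation}
where $s\ge0$, $\Pra>0$ is the Prandtl number, and $\sigma$ measures the thermal stress. For hard spheres, in the notation of \cite{Sone,Rog1},
$$
s=\tfrac12,\qquad \Pra=\gamma_1/\gamma_2\approx0.661,\qquad \sigma=2\bar\gamma_7/(\gamma_1\gamma_2)\approx1.441.
$$
For the BGK model, $s=\Pra=1$ and $\sigma=2$.

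The rigorous steady theory in several dimensions concerns small temperature variations. Esposito--Guo--Marra--Wu \cite{EGMW1,EGMW2} solved \eqref{ge0} uniquely for nearly constant wall temperature and derived it from the Boltzmann equation. Under a similar assumption, Huang--Wang--Wang \cite{HWW} solved \eqref{ge} with $s=\sigma=0$ and proved that it is the low Mach number limit of the steady compressible Navier--Stokes equations. For the evolution problem we refer to \cite{LST,HT}. The recent work \cite{GJJO} treats the Navier--Stokes limit with large temperature variations and no-slip walls, locally in time.

These results leave open whether the wall temperature determines the steady state when its variation is large. The natural test cases are parallel plates, coaxial cylinders and concentric spheres with uniform wall temperatures. The classical theory attributes thermal stress convection to isothermal surfaces that are not parallel \cite{KGF,SATSB,Rog1}, as between non-coaxial cylinders \cite{Rog2}. In the three test cases the isothermal surfaces of the conduction profile are parallel, and the gas at rest solves \eqref{ge} for every temperature ratio. These are the standard examples in which no ghost effect is expected.

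We show that this expectation fails for coaxial cylinders. The closest earlier observation known to us is that thermal stress can reverse the drag on a strongly heated sphere in an imposed stream \cite{KGF,AF}. We have found no earlier proof of non-uniqueness or instability for the steady system \eqref{ge}.

\subsection{Formulation and main result}
Let $\Omega_L=\{x\in\R^2:\ e^{-L}<|x|<1\}$ and $\tau>1$. We impose
\begin{equation}\label{bd}
u=0\ \text{ on both walls},\qquad T=1\ \text{ on the outer wall},\qquad T=1/\tau\ \text{ on the inner wall}.
\end{equation}
These are the usual boundary conditions, because there is no thermal creep on an isothermal wall. The \emph{conduction state} is the solution
\begin{equation}\label{cond}
u=0,\qquad T^{1+s}=1+(1-\tau^{-1-s})L^{-1}\log|x|.
\end{equation}

To define the critical ratios, let
\begin{equation}\label{Z}
4Z''-2Z'+\sigma Z=e^y,\qquad Z(0)=Z'(0)=0,\qquad d(Y):=e^YZ'(-Y).
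\end{equation}
With $\omega=\frac14\sqrt{4\sigma-1}$, which may be imaginary or zero,
\begin{equation}\label{d}
(2+\sigma)\,d(Y)=1-e^{3Y/4}\Big(\cos\omega Y+\Big(\omega^2-\frac3{16}\Big)\frac{\sin\omega Y}{\omega}\Big).
\end{equation}
By Lemma \ref{zeros}, $d$ has exactly one positive zero if $0<\sigma\le\frac14$, and infinitely many if $\sigma>\frac14$. We denote them by $Y_1<Y_2<\cdots$ and call $\tau_j=e^{Y_j}$ the \emph{critical ratios}. Numerically, $\tau_1\approx21.4$ for hard spheres and $\tau_1\approx15.5$ for the BGK model.

\begin{theorem}[Spontaneous convection]\label{T1}
Let $s\ge0$, $\sigma>0$, $\Pra>\frac3{10}$, and let $\tau_j$ be a critical ratio. There are $c,L_0>0$ and numbers $\tau_j(L)$, with $\tau_j(L)\to\tau_j$ as $L\to\infty$, such that the following holds for $L\ge L_0$. Whenever
\begin{equation}\label{window}
e^{-c/L}\tau_j(L)<\tau<\tau_j(L),
\end{equation}
problem \eqref{ge}, \eqref{bd} in $\Omega_L$ has a smooth solution for which $u\not\equiv0$ and $T$ is not radial. Its rotations form a circle of distinct solutions, none of which is the conduction state. These solutions can be chosen on a curve that bifurcates from the conduction state at $\tau=\tau_j(L)$.
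\end{theorem}

Non-uniqueness also occurs in smooth bounded three-dimensional domains, which is the setting of \cite{EGMW1,HWW}. For $R>1$, consider the toroidal shell
$$
\Omega_{L,R}=\Big\{x\in\R^3:\ e^{-2L}<\Big(\sqrt{x_1^2+x_2^2}-R\Big)^2+x_3^2<1\Big\}.
$$

\begin{theorem}[Non-uniqueness in three dimensions]\label{T2}
Under the assumptions of Theorem \ref{T1}, fix $L\ge L_0$ and $\tau$ as in \eqref{window}. For all sufficiently large $R$, problem \eqref{ge}, \eqref{bd} in $\Omega_{L,R}$ has at least three distinct smooth solutions $(u,T)$.
\end{theorem}

The evolution system \cite{Bob,BLUY} adds the time derivatives of $\rho$ and $u$ to the mass and momentum equations. Put $K=T^{1+s}/(1+s)$, and linearize at the conduction state $(0,T_0)$, with $k$ denoting the perturbation of $K$. Perturbations with zero angular mean do not change $P$, and for them the eigenvalue problem is
\begin{equation}\label{eig}
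\left\{\begin{aligned}
&\lambda T_0^{-1-s}k+u\cdot\nabla\log T_0=\dv u=\Delta k,\\
&\lambda T_0^{-1}u+\nabla p=\dv\Sigma(u,k),\qquad (u,k)|_{\partial\Omega_L}=0,
\end{aligned}\right.
\end{equation}
where
$$
\Sigma(u,k)=2\Pra\,T_0^sD(u)+\frac{\sigma\Pra}{T_0}\Big(\nabla K_0\otimes\nabla k+\nabla k\otimes\nabla K_0-\frac{k}{T_0^{1+s}}\nabla K_0\otimes\nabla K_0\Big).
$$

\begin{theorem}[Instability of heat conduction]\label{T3}
Let $s\ge0$, $\sigma>0$, $\Pra>0$ and $\tau>\tau_1$. For all sufficiently large $L$, the conduction state is spectrally unstable. More precisely, for each $j$ with $\tau_j<\tau$, problem \eqref{eig} has a real eigenvalue $\lambda_j>0$, with an eigenfunction of angular wave number one, and
$$
\lim_{L\to\infty}\frac{\log\lambda_j}{2L}=\frac{1-(\tau_j/\tau)^{1+s}}{1-\tau^{-1-s}}.
$$
\end{theorem}

\begin{remark}\rm
The thermal stress is the cause. For $\sigma=0$ one has $d(Y)=\frac12(1-e^{Y/2})<0$. By Corollary \ref{nondeg}, the conduction state then has no steady neutral mode at any fixed ratio once $L$ is large. So the limiting system of \cite{HWW} and the kinetic system \eqref{ge0} behave differently at large temperature variations.
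\end{remark}

\begin{remark}\rm
For hard spheres, the theorems use the computed transport coefficients only through the inequalities $\sigma>0$ and $\Pra>\frac3{10}$. The scaling in $P$ shows that the total mass may be prescribed instead of $P$.
\end{remark}

\begin{remark}\rm
The theorems concern the limit equations. We do not prove the corresponding statements for the Boltzmann equation at positive Knudsen number. We also give no numerical value for $L_0$, and we do not study the stability of the convective flows.
\end{remark}

\subsection{The main ingredients in proof}
The small parameter is $\delta=1/L$, as in the classical treatment of slow flow past a thin cylinder \cite{Kap,PP}. The proof has four parts.

1. We allow the inner wall to have a velocity $We_1$, and we prescribe instead an amplitude $A$ of the flow. This problem is solvable uniformly in $L$, in weighted spaces on the cylinder $(\log|x|,\ph)$ in the spirit of \cite{Kon}. It remains to solve the scalar equation $W=0$.

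2. The first Fourier mode has an exact first integral, which is the force on the inner wall. Over the long range of scales between the walls, this integral reduces to the differential equation \eqref{Z} in the variable $y=\log T$. The velocity of the wall per unit force is then proportional to $d(\log\tau)$. Physically, a stream passing a cold wire distorts the isotherms, and the resulting thermal stress pushes the gas along the stream. This push accumulates over all scales, and at a zero of $d$ it sustains a flow past a fixed wire.

3. The nonlinear terms are concentrated near the outer wall. There the flow converges to an incompressible flow in a disc, driven by a point force. We compute its first two corrections explicitly. They show that $\tau$ decreases along the bifurcating curve, which gives the interval \eqref{window} and the sign changes needed in three dimensions.

4. A growth rate $\lambda$ confines a perturbation to $|x|\lesssim\lambda^{-1/2}$, so that this circle acts as an outer wall. Varying $\lambda$ makes the effective temperature ratio pass through $\tau_j$.

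These parts are carried out in Section 2, Section 3, Sections 4--5 and Section 6, respectively.

\smallskip
{\bf Notations:} $(r,\ph)$ are polar coordinates, $t=\log r\in[-L,0]$ and $\delta=1/L$. For functions of $t$, a prime denotes ${\rm d}/{\rm d}t$. We fix a compact interval $\mathcal I\subset(0,\infty)$. The constants in $\lesssim$ and $O(\cdot)$ may depend on $s,\Pra,\sigma,\mathcal I$, but not on $L$, on $Y\in\mathcal I$, or on $A$.

\section{Uniform Solvability with a Moving Inner Wall}

\subsection{Reformulation}
Set $v=u/T$, and regard $T$, $\mu=\Pra\,T^s$ and $G=\sigma\Pra/T$ as functions of $K=T^{1+s}/(1+s)$. Then \eqref{ge} is equivalent to
\begin{equation}\label{vK}
\begin{gathered}
\dv v=0,\qquad \Delta K=v\cdot\nabla T,\qquad \nabla p=\dv\mathbb T,\\
\mathbb T=2\mu D(Tv)+G\nabla K\otimes\nabla K-Tv\otimes v.
\end{gathered}
\end{equation}
This system is invariant under
\begin{equation}\label{scale}
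(T,v,p)\mapsto(\ell T,\ell^sv,\ell^{2s+1}p),\qquad \ell>0.
\end{equation}
Hence only the ratio of the wall temperatures matters, and we need not normalize the outer one.

For $Y\in\mathcal I$, define
$$
\alpha=\frac{1-e^{-(1+s)Y}}{1+s},\qquad K_0=\frac1{1+s}+\delta\alpha t,
$$
and let $T_0,\mu_0,G_0$ be the values of $T,\mu,G$ at $K_0$. Thus $T_0$ is the conduction state with $\tau=e^Y$. All $t$-derivatives of these functions are $O(\delta)$, and
\begin{equation}\label{muT}
\mu_0T_0'=\delta\,\Pra\,\alpha.
\end{equation}
We look for solutions of the form
\begin{equation}\label{ansatz}
v=r^{-1}\partial_\ph\psi\,e_r-\partial_r\psi\,e_\ph,\qquad \psi=rf(t,\ph),\qquad K=K_0+\delta\,rh(t,\ph),
\end{equation}
with $f=\sum_{m\ge1}f_m(t)\sin m\ph$ and $h=\sum_{m\ge0}h_m(t)\cos m\ph$. By reflection symmetry, $\dv\mathbb T$ has zero circulation on circles centered at the origin. It is therefore a gradient as soon as its curl vanishes. So \eqref{vK} reduces to
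$$
\mathcal F_1:=-\frac{r^3}{\mu_0T_0}\curl\dv\mathbb T=0,\qquad \mathcal F_2:=\frac r\delta(\Delta K-v\cdot\nabla T)=0.
$$
We impose the boundary conditions
\begin{equation}\label{bc}
\begin{aligned}
&t=0:&&f=\partial_tf=0,\qquad h_m=0\ \ (m\ge1),\\
&t=-L:&&\partial_tf=0,\qquad f_m=0\ \ (m\ge2),\qquad h=0,\qquad h_0'=0.
\end{aligned}
\end{equation}
They say that both walls are isothermal, that $v=0$ on the outer wall, and that $v=We_1$ on the inner wall, where $W:=f_1(-L)$. The outer temperature is not prescribed. In its place, $h_0'(-L)=0$ prescribes the heat flux. The ratio $\tau$ of the wall temperatures satisfies
\begin{equation}\label{ratio}
\log\tau=Y+\frac1{1+s}\log\big(1+(1+s)\delta h_0(0)\big).
\end{equation}

Let $H^m$ be the Sobolev space on $(-L,0)\times\mathbb S^1$, and let $e^{at}H^m$ carry the norm $\|e^{-at}\cdot\|_{H^m}$. For a small $\nu\in(0,\frac14]$, to be fixed in Lemma \ref{lin}, put
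$$
\mathcal X=\{(f,h)\in(e^{-\nu t}H^4)^2:\ \eqref{bc}\text{ holds}\},\qquad \mathcal Z=e^{-\nu t}L^2\times e^{-\nu t}H^2\times\R.
$$
In both spaces the first component is odd in $\ph$ and the second is even. We study the equation
\begin{equation}\label{Phi}
\Phi(f,h):=\big(\mathcal F_1,\ \mathcal F_2,\ \tfrac14f_1'''(0)\big)=(0,0,A).
\end{equation}
Since the conduction state is a solution, $\Phi=\mathcal L+(N_1,N_2,0)$, with $\mathcal L$ linear and $N_1,N_2$ at least quadratic.

In the linear part of $\mathcal F_1$, each derivative falling on $\mu_0$ or $T_0$ gives a factor $\delta$, and the thermal stress has a factor $\delta^2$. Hence, in the operator norm from $\mathcal X$ to $\mathcal Z$,
\begin{equation}\label{L0}
\mathcal L(f,h)=\big(r^3\Delta^2(rf),\ \ r\Delta(rh)-\alpha T_0^{-s}\partial_\ph f,\ \ \tfrac14f_1'''(0)\big)+O(\delta).
\end{equation}

Every nonlinear term contains a factor $r$. To see this, express all derivatives through $\partial_t$ and $\partial_\ph$. The convective, viscous and thermal parts of $\mathcal F_1$ then have the prefactors $r$, $1$ and $r^{-1}$. The first part is quadratic in $f$, the second is linear in $f$, and $h$ enters only through $\delta rh$. Moreover
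$$
\mathcal F_2=r\Delta(rh)-T^{-s}\big(\alpha\partial_\ph f+rv\cdot\nabla(rh)\big).
$$
The embedding $H^4\subset C^2$ is uniform in $L\ge1$, and $r^{1/2-2\nu}\le1$. Therefore, on a fixed small ball of $\mathcal X$,
\begin{equation}\label{N}
\|N_1\|_{e^{t/2}L^2}+\|N_2\|_{e^{t/2}H^2}\lesssim\|(f,h)\|_{\mathcal X}^2.
\end{equation}
For the same reason $(N_1,N_2)$ is a smooth map into these spaces, and its derivatives of each order in $(f,h,Y)$ are bounded uniformly in $L$.

We also use the \emph{limit problem}. It is obtained by taking $L=\infty$, $\delta=0$, $T_0=1$, and dropping the conditions at $t=-L$. In terms of $\psi=rf$ and $\kappa=rh$, its equations in the punctured unit disc are
\begin{equation}\label{lim}
\Pra\,\Delta^2\psi=v\cdot\nabla\Delta\psi,\qquad \Delta\kappa=v\cdot\nabla(\alpha\log r+\kappa).
\end{equation}

\subsection{Uniform estimates}

\begin{lemma}\label{lin}
There is $\nu\in(0,\frac14]$ such that $\mathcal L:\mathcal X\to\mathcal Z$ is invertible for all large $L$, including $L=\infty$, and $\|\mathcal L^{-1}\|\lesssim1$.
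\end{lemma}

\noindent\textbf{Proof.}
The leading operator in \eqref{L0} is triangular. It suffices to invert its diagonal entries, which act on the $m$-th mode as
$$
\mathcal B_m=(\partial_t^2-(m-1)^2)(\partial_t^2-(m+1)^2),\qquad \mathcal H_m=(\partial_t+1)^2-m^2.
$$
We denote the right-hand side by $F$ in each case.

For $m\ge2$ the boundary conditions are of Dirichlet type, and
\begin{align*}
\int f_m\mathcal B_mf_m\dd t&=\int\big(|f_m''|^2+2(m^2+1)|f_m'|^2+(m^2-1)^2f_m^2\big)\dd t,\\
-\int h_m\mathcal H_mh_m\dd t&=\int\big(|h_m'|^2+(m^2-1)h_m^2\big)\dd t.
\end{align*}
These forms control the $H^2$ and $H^1$ norms on the span of the modes $m\ge2$. The Lax--Milgram lemma, together with local elliptic estimates summed over unit pieces of the cylinder, gives uniformly bounded inverses when $\nu=0$. Conjugation by $e^{\nu t}$ preserves the Dirichlet conditions and changes the operators by $O(\nu)$. So the bounds persist for small $\nu>0$. We fix $\nu$ so small that the same holds for the Dirichlet problem for $4-\partial_t^2$.

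For $m=1$ we use that $F\mapsto\int_0^tF$ is bounded on $e^{-\nu t}L^2$. The problem $\mathcal B_1f_1=F$, $f_1'''(0)=4A$, becomes
$$
w''-4w=4A+\int_0^tF,\qquad w(0)=w(-L)=0,\qquad f_1=\int_0^tw.
$$
The problem $\mathcal H_1h_1=F$ becomes
$$
z'=F,\qquad \int_{-L}^0e^{2t}z\dd t=0,\qquad h_1(t)=\int_{-L}^te^{-2(t-t')}z(t')\dd t'.
$$
Finally, for $m=0$,
$$
h_0(t)=\int_{-L}^t(t-t')e^{-(t-t')}F(t')\dd t'.
$$
All these solution operators are uniformly bounded in the weighted spaces. When $L=\infty$, the weight excludes the homogeneous solutions $e^{-2t}$, $e^{-t}$ and $te^{-t}$, and so replaces the conditions at $t=-L$. A Neumann series absorbs the term $O(\delta)$ in \eqref{L0}. $\hfill\square$

\begin{lemma}\label{nonlin}
There is $A_0>0$ with the following properties, for all large $L\le\infty$.
\begin{enumerate}
\item For $|A|\le A_0$ and $Y\in\mathcal I$, equation \eqref{Phi} has a unique solution in a fixed small ball of $\mathcal X$, and $\|(f,h)\|_{\mathcal X}\lesssim|A|$. The derivative $D\Phi$ is invertible at this solution.
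\item The solution is smooth in $(A,Y)$. Its derivatives of each order are bounded uniformly in $L$.
\item If $A$ is fixed, $L\to\infty$ and $Y\to Y_*$, the solution converges to that of the limit problem with parameters $(A,Y_*)$. The convergence is weak in $H^4$ and strong in $H^3$ on bounded $t$-intervals.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
By Lemma \ref{lin} and the bounds on $N_1,N_2$, the map
$$
(f,h)\mapsto\mathcal L^{-1}(-N_1,-N_2,A)
$$
is a contraction on a small ball whose radius is independent of $L$. This gives (1). Differentiating the equation gives (2). For (3), any local weak limit solves the limit problem and lies in the same ball, so it is determined by uniqueness. $\hfill\square$

\smallskip
For finite $L$ these solutions are smooth up to the boundary, by elliptic regularity applied alternately to $K$ and $\psi$.

\section{Asymptotics of the First Fourier Mode}

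\subsection{A first integral and the critical ratios}

\begin{lemma}\label{force}
Let $u=a(t)\cos\ph\,e_r+b(t)\sin\ph\,e_\ph$ and $k=r\mathfrak h(t)\cos\ph$. Put $w=a+b$ and $z=\mathfrak h'+2\mathfrak h$. Then
$$
r\Delta k=z'\cos\ph,\qquad r\dv u=(a'+w)\cos\ph,\qquad r^3\curl\dv\Sigma(u,k)=\Gamma'\sin\ph,
$$
where
\begin{equation}\label{Gamma}
\Gamma=\big(\mu_0(b'-w)\big)'+2\mu_0(a'-w)+\delta\alpha G_0z.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.}
The first two identities are immediate. Write
$$
r\Sigma_{rr}=S_1\cos\ph,\qquad r\Sigma_{r\ph}=S_2\sin\ph,\qquad r\Sigma_{\ph\ph}=S_3\cos\ph.
$$
Since $\nabla K_0=\delta\alpha r^{-1}e_r$, we have
\begin{gather*}
S_1=2\mu_0a'+\delta\alpha\big(G_0'\mathfrak h+2G_0(\mathfrak h+\mathfrak h')\big),\\
S_2=\mu_0(b'-w)-\delta\alpha G_0\mathfrak h,\qquad S_3=2\mu_0w.
\end{gather*}
In polar coordinates,
$$
r^2\dv\Sigma=(S_1'+S_2-S_3)\cos\ph\,e_r+(S_2'+S_2-S_3)\sin\ph\,e_\ph.
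$$
Taking the curl gives $r^3\curl\dv\Sigma=(S_2'+S_1-S_3)'\sin\ph$, and $S_2'+S_1-S_3=\Gamma$. $\hfill\square$

\begin{lemma}\label{zeros}
Let $4H''-2H'+\sigma H=0$, $H(0)=0$, $H'(0)=1$. Then
\begin{equation}\label{dprime}
-4d'(Y)=e^YH'(-Y)=e^{3Y/4}\Big(\cos\omega Y-\frac{\sin\omega Y}{4\omega}\Big).
\end{equation}
The function $d$ has exactly one positive zero if $0<\sigma\le\frac14$, and infinitely many if $\sigma>\frac14$. All these zeros are simple.
\end{lemma}

\noindent\textbf{Proof.}
We have $H=e^{y/4}\omega^{-1}\sin\omega y$ and $Z=\frac14e^y\int_0^ye^{-y'}H(y')\dd y'$. Hence $Z'=Z+H/4$, which gives \eqref{dprime}. Since $d(0)=0$, integration gives \eqref{d}. Note that $d$ is negative up to and including its first positive critical point.

If $0<\sigma\le\frac14$, then $|\omega|<\frac14$. The function $\tanh(|\omega|Y)/(4|\omega|)$, read as $Y/4$ when $\omega=0$, increases from $0$ to a limit larger than $1$. So $d'$ vanishes exactly once, and $d'\to+\infty$. This gives one simple zero of $d$.

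If $\sigma>\frac14$, the positive critical points of $d$ are $\xi_n=(\arctan4\omega+n\pi)/\omega$, $n\ge0$. By \eqref{d},
$$
(2+\sigma)d(\xi_n)=1-(-1)^n\tfrac12\sqrt\sigma\,e^{3\xi_n/4}.
$$
This is positive for odd $n$. It is negative for $n=0$, and therefore for all even $n$. Thus each interval $(\xi_{n-1},\xi_n)$ contains exactly one zero, which is simple. $\hfill\square$

\subsection{The velocity of the inner wall}
Let $(f,h)$ solve \eqref{Phi}. We apply Lemma \ref{force} with $a=T_0f_1$, $b=-T_0(f_1+f_1')$ and $\mathfrak h=\delta h_1$. Put $q=T_0f_1'$. Then
$$
w=-q,\qquad b'-w=-T_0'f_1-q',\qquad a'-w=T_0'f_1+2q.
$$
Using \eqref{muT} and \eqref{bc}, we find that the first mode of \eqref{Phi} satisfies
\begin{equation}\label{mode1}
\left\{\begin{aligned}
&\Gamma=4\mu_0q-(\mu_0q')'+\delta\,\Pra\,\alpha\,(2f_1-f_1'+\sigma z/T_0),\\
&T_0f_1'=q,\qquad z'=T_0'f_1+\delta n_2,\qquad \Gamma'=n_1,\\
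&f_1(0)=q(0)=q(-L)=0,\qquad \textstyle\int_{-L}^0e^{2t}z\dd t=0.
\end{aligned}\right.
\end{equation}
Here $n_1$ and $n_2$ are the first Fourier coefficients of $\mu_0T_0N_1$ and $-N_2$. In the next lemma they are arbitrary data. We set
$$
g(t)=-t+\tfrac12(e^{2t}-1),\qquad M=\|e^{-t/2}n_1\|_{L^2}+\|e^{-t/2}n_2\|_{L^2}.
$$

\begin{lemma}\label{slow}
For large $L$, every solution of \eqref{mode1} satisfies
\begin{equation}\label{Wformula}
f_1(-L)=\frac{\Gamma(-L)}{\delta\,\Pra\,\alpha}\,d_\delta(Y)+\mathcal R_Y(n_1,n_2).
\end{equation}
The functions $d_\delta$ are smooth and converge to $d$ in $C^1(\mathcal I)$ as $\delta\to0$. The functional $\mathcal R_Y$ is linear, $|\partial_Y^i\mathcal R_Y(n_1,n_2)|\lesssim M$ for each fixed $i\ge0$, and
\begin{equation}\label{Rformula}
\mathcal R_Y(n_1,n_2)=\frac{d'(Y)}{\Pra}\int_{-L}^0n_1g\dd t+O(\delta^{1/2}M).
\end{equation}
\end{lemma}

\noindent\textbf{Proof.}
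We use the slow variable $x=\delta t\in[-1,0]$. As functions of $x$, the coefficients $T_0$ and $\mu_0$ do not depend on $\delta$. In this proof $\|\cdot\|$ is the norm of $L^2(-1,0)$ in $x$.

{\it Step 1. The slow system.} Let $R_\delta$ be the inverse of $4\mu_0-\delta^2\partial_x\mu_0\partial_x$ with Dirichlet conditions. The energy estimate shows that $R_\delta$ and its $Y$-derivatives are uniformly bounded on $L^2$. We also have
\begin{equation}\label{Rd}
\|R_\delta F-F/(4\mu_0)\|\lesssim\delta^{1/2}\|F\|_{H^1}.
\end{equation}
Indeed, let $\phi=F/(4\mu_0)$, and let $\phi_\delta$ be $\phi$ cut off within distance $\delta$ of the endpoints. Testing the equation with $R_\delta F-\phi_\delta$ gives
$$
\|R_\delta F-\phi_\delta\|\lesssim\|\phi-\phi_\delta\|+\delta\|\partial_x\phi_\delta\|\lesssim\delta^{1/2}\|\phi\|_{H^1}.
$$

For $F_1,F_2\in L^2$, consider the system
\begin{equation}\label{Sd}
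\left\{\begin{aligned}
&T_0\partial_x\mathfrak f=R_\delta\big[F_1-\Pra\,\alpha\,(2\mathfrak f-\delta\partial_x\mathfrak f+\sigma z/T_0)\big],&&\mathfrak f(0)=0,\\
&\partial_xz=(\partial_xT_0)\mathfrak f+F_2,&&\textstyle\int_{-1}^0e^{2x/\delta}z\dd x=0.
\end{aligned}\right.
\end{equation}
The last condition expresses $z(0)$ as a linear functional of $\partial_xz$, of norm $O(\delta^{1/2})$. So \eqref{Sd} is a linear equation for $(\partial_x\mathfrak f,\partial_xz)\in L^2\times L^2$. By \eqref{Rd}, its operator differs by $O(\delta^{1/2})$ in norm from that of the initial value problem
\begin{equation}\label{S0}
\begin{gathered}
4\mu_0T_0\partial_x\mathfrak f+\Pra\,\alpha\,(2\mathfrak f+\sigma z/T_0)=F_1,\qquad \partial_xz=(\partial_xT_0)\mathfrak f+F_2,\\
\mathfrak f(0)=z(0)=0.
\end{gathered}
\end{equation}
The latter is invertible. Therefore \eqref{Sd} is uniquely solvable for small $\delta$, and its solution operator is uniformly bounded, together with its $Y$-derivatives. If $F_1\in H^1$, the solutions of \eqref{Sd} and \eqref{S0} differ in $H^1$ by $O(\delta^{1/2})(\|F_1\|_{H^1}+\|F_2\|)$.

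Now let $y=\log T_0\in[-Y,0]$, so that $\partial_x=\alpha T_0^{-1-s}\partial_y$. When $F_2=0$, the differential equations in \eqref{S0} become
\begin{equation}\label{yODE}
\mathfrak f=e^{-y}\partial_yz,\qquad 4\partial_y^2z-2\partial_yz+\sigma z=\frac{F_1}{\Pra\,\alpha}\,e^y.
\end{equation}

{\it Step 2. Constant force.} Define $d_\delta(Y)=\mathfrak f(-1)$, where $\mathfrak f$ solves \eqref{Sd} with $F_1=\Pra\,\alpha$ and $F_2=0$. By \eqref{yODE} and \eqref{Z}, $d_\delta\to d$ uniformly. Since $d_\delta$ is bounded in $C^2(\mathcal I)$, it converges in $C^1(\mathcal I)$. If $n_1=n_2=0$, then \eqref{mode1} is \eqref{Sd} with $F_1=\Gamma/\delta$ and $F_2=0$. This gives the first term of \eqref{Wformula}.

{\it Step 3. Localized sources.} By linearity we may now assume $\Gamma(-L)=0$. Then $\Gamma=\int_{-L}^tn_1$ and $|\Gamma|\le Me^{t/2}$. Define $q^\flat$ and $f^\flat$ by
$$
\Pra\,\big(4q^\flat-(q^\flat)''\big)=\Gamma,\qquad q^\flat(0)=q^\flat(-L)=0,\qquad f^\flat=\int_0^tq^\flat/T_0,
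$$
and put $U=f^\flat(-L)$. Comparison with a multiple of $e^{t/2}$ gives
\begin{equation}\label{flat}
|q^\flat|+|(q^\flat)'|+|(q^\flat)''|+|f^\flat-U|\lesssim Me^{t/2}.
\end{equation}
Multiply the equation for $q^\flat$ by $g'$ and integrate by parts. Since $4g'-g'''=-4$ and $g(0)=g'(0)=0$, we get
$$
4\Pra\int q^\flat\dd t=\int n_1g\dd t+O(e^{-L/2}M).
$$
As $T_0=1+O(\delta|t|)$, it follows that
\begin{equation}\label{U}
U=-\frac1{4\Pra}\int n_1g\dd t+O(\delta M).
\end{equation}

The pair $(f_1-f^\flat,z)$ solves \eqref{Sd} with
\begin{align*}
F_1&=\delta^{-1}\Big[\big((\mu_0-\Pra)(q^\flat)'\big)'-4(\mu_0-\Pra)q^\flat\Big]-\Pra\,\alpha\,\big(2f^\flat-(f^\flat)'\big),\\
F_2&=(\partial_xT_0)f^\flat+n_2.
\end{align*}
We have $|\mu_0-\Pra|\lesssim\delta|t|$ and ${\rm d}x=\delta\dd t$. So \eqref{flat} yields
$$
\|F_1+2\Pra\,\alpha\,U\|+\|F_2-(\partial_xT_0)U\|\lesssim\delta^{1/2}M.
$$
The $Y$-derivatives of $U$, $F_1$ and $F_2$ are $O(M)$ in the same way. This proves the bounds on $\partial_Y^i\mathcal R_Y$.

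By Step 1, the pair $(U+f_1-f^\flat,z)$ is within $O(\delta^{1/2}M)$ of the solution of the homogeneous equations \eqref{yODE} with $\mathfrak f=U$ and $z=0$ at $y=0$. That solution is $z=UH(y)$. Evaluating at $y=-Y$ and using \eqref{dprime}, we obtain
$$
f_1(-L)=-4d'(Y)U+O(\delta^{1/2}M).
$$
Together with \eqref{U}, this is \eqref{Rformula}. $\hfill\square$

\smallskip
For a solution of \eqref{Phi}, the first line of \eqref{mode1} at $t=0$ shows that $\Gamma(0)+\Pra\,f_1'''(0)$ is $\delta$ times a bounded linear functional of $(f,h)$. Since $\Gamma(-L)=\Gamma(0)-\int n_1\dd t$, Lemma \ref{nonlin} and \eqref{N} give
\begin{equation}\label{cA}
\Gamma(-L)=-4\Pra\,A\,\mathfrak c(A,Y),\qquad \mathfrak c=1+O(\delta+|A|).
\end{equation}
The function $\mathfrak c$ is smooth, with uniformly bounded derivatives.

\begin{corollary}\label{nondeg}
Let $\sigma\ge0$, $Y=\log\tau\in\mathcal I$, and let $L$ be large. The steady problem \eqref{ge}, \eqref{bd}, linearized at the conduction state, has a solution $(u,k)\ne0$ if and only if $d_\delta(Y)=0$.
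\end{corollary}

\noindent\textbf{Proof.}
The Fourier modes decouple. In the radial mode $u_r=k=0$, and $\partial_r(r^3\mu_0\partial_r(u_\ph/r))=0$ forces $u_\ph=0$. Every other mode is a sum of rotations of solutions with the parity of \eqref{ansatz}. By Lemma \ref{lin}, these are multiples of $\mathcal L^{-1}(0,0,1)$. For this function $\Gamma$ is a constant, equal to $-4\Pra+O(\delta)$. By \eqref{Wformula}, it satisfies the remaining condition $f_1(-L)=0$ exactly when $d_\delta(Y)=0$. $\hfill\square$

\section{The Nonlinear Correction}

We now expand the solution of the limit problem \eqref{lim} in $A$. Write
$$
\{\psi,\phi\}=r^{-1}(\partial_\ph\psi\,\partial_r\phi-\partial_r\psi\,\partial_\ph\phi),
$$
so that $v\cdot\nabla\phi=\{\psi,\phi\}$. In the limit problem, $n_1$ is the coefficient of $\sin\ph$ in $-r^3\{\psi,\Delta\psi\}$.

\begin{lemma}\label{cubic}
The solution of the limit problem satisfies
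$$
\int_{-\infty}^0n_1g\dd t=\frac{907}{69120}\,\frac{A^3}{\Pra}+O(A^4),\qquad h_0(0)=-\frac{7\alpha}{192}A^2+O(|A|^3).
$$
\end{lemma}

\noindent\textbf{Proof.}
By Lemma \ref{nonlin},
$$
\psi=A\psi_0+\Pra^{-1}A^2\psi_1+O(|A|^3),\qquad \kappa=\alpha A\kappa_1+O(A^2),
$$
where the errors, divided by $r$, are measured in $e^{-\nu t}H^4$. The coefficients solve
$$
\Delta^2\psi_0=0,\qquad \Delta^2\psi_1=\{\psi_0,\Delta\psi_0\},\qquad \Delta\kappa_1=\{\psi_0,\log r\},
$$
and they are unique by Lemma \ref{lin}. Direct substitution shows that
\begin{gather*}
\psi_0=rg(t)\sin\ph,\qquad \{\psi_0,\Delta\psi_0\}=-2r^{-2}\big(t+(1-e^{2t})^2\big)\sin2\ph,\\
\psi_1=\chi(t)\sin2\ph,\qquad \chi=e^{2t}\Big(\frac{t^2}{16}+\frac{3t}{32}+\frac1{12}\Big)+e^{4t}\Big(\frac t{12}-\frac5{64}\Big)-\frac{e^{6t}}{192},\\
\kappa_1=r\vartheta(t)\cos\ph,\qquad \vartheta=-\frac{t^2}4+\frac{e^{2t}-1}{16}.
\end{gather*}
To check this, note that $g'''(0)=4$, $\vartheta''+2\vartheta'=g$, $\chi(0)=\chi'(0)=0$, and
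$$
\Delta^2(r^n\sin2\ph)=n(n^2-4)(n-4)r^{n-4}\sin2\ph.
$$

Let $B$ be the unit disc, with area element ${\rm d}S$. By the definition of $n_1$,
$$
\int n_1g\dd t=-\frac1\pi\int_B\{\psi,\Delta\psi\}\psi_0\dd S.
$$
Insert the expansion of $\psi$. The terms $\{\psi_0,\cdot\}\psi_0$ integrate to zero, and
$$
\int_B\{\psi_1,\Delta\psi_0\}\psi_0\dd S=-\int_B\psi_1\{\psi_0,\Delta\psi_0\}\dd S.
$$
No boundary terms occur, since $\psi_0=\psi_1=0$ on $r=1$, while $\psi_0=O(r|t|)$ and $\psi_1=O(r^2t^2)$ at the origin. Hence
$$
\int n_1g\dd t=-\frac{2A^3}{\Pra}\int_{-\infty}^0\chi(t)\big(t+(1-e^{2t})^2\big)\dd t+O(A^4).
$$
The three terms of $\chi$ contribute $-\frac{31}{3456}$, $\frac{65}{27648}$ and $\frac1{17280}$ to the last integral. Their sum is $-\frac{907}{138240}$, which proves the first formula.

For the second, integrate $\Delta\kappa=\dv[(\alpha\log r+\kappa)v]$ over the disc of radius $r$. The origin contributes nothing, because $|\kappa|/r+|\nabla\kappa|+|v|\lesssim r^{-\nu}$. Also $v_r$ has zero angular mean. Thus the angular mean $\bar\kappa$ satisfies
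$$
2\pi\,\partial_r\bar\kappa=\int_0^{2\pi}\kappa v_r\dd\ph,\qquad \bar\kappa|_{r=0}=0.
$$
Since $v_r=Ag\cos\ph+O(A^2)$, we obtain
$$
h_0(0)=\bar\kappa|_{r=1}=\frac{\alpha A^2}2\int_{-\infty}^0\vartheta g\,e^{2t}\dd t+O(|A|^3).
$$
The last integral equals $-\frac3{32}+\frac7{256}-\frac3{256}+\frac1{192}=-\frac7{96}$. $\hfill\square$

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Choose $\mathcal I$ to be a small interval centered at $Y_j$ on which $d'\ne0$. Decrease $A_0$ so that $\frac12\le\mathfrak c\le2$ in \eqref{cA} for large $L$. We write $W(A,Y)$ and $\tau(A,Y)$ for the inner wall velocity and the temperature ratio of the solution in Lemma \ref{nonlin}.

\medskip
\noindent\textbf{Proof of Theorem \ref{T1}.}

{\it Step 1. The curve of solutions.} By \eqref{Wformula} and \eqref{cA},
\begin{equation}\label{W}
W(A,Y)=-\frac{4A\mathfrak c}{\delta\alpha}\big(d_\delta(Y)-\delta\,\mathcal S(A,Y)\big),\qquad \mathcal S=\frac{\alpha\,\mathcal R_Y(n_1,n_2)}{4\mathfrak cA}.
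\end{equation}
The sources $n_1,n_2$ are smooth in $(A,Y)$ with uniformly bounded derivatives, and they vanish to second order at $A=0$. Hence $\mathcal S$ is smooth, it is bounded in $C^1$ uniformly in $L$, and $\mathcal S(0,Y)=0$.

It follows that $d_\delta-\delta\mathcal S(A,\cdot)\to d$ in $C^1(\mathcal I)$, uniformly in $A$. For large $L$ this function is strictly monotone and has a unique zero $Y(A)$. The zero is smooth in $A\in[-A_0,A_0]$ and tends to $Y_j$ uniformly. At $(A,Y(A))$ we have $W=0$. After the scaling \eqref{scale}, we obtain a solution of \eqref{ge}, \eqref{bd} with ratio
$$
\hat\tau(A):=\tau(A,Y(A)).
$$
For $A=0$ it is the conduction state. Define $\tau_j(L)=\hat\tau(0)=e^{Y(0)}$. Then $\tau_j(L)\to\tau_j$.

{\it Step 2. The ratio along the curve.} Fix $A\ne0$ and let $L\to\infty$. Since $d_\delta(Y(0))=0$ and $d_\delta(Y(A))=\delta\mathcal S(A,Y(A))$, the mean value theorem gives
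$$
L\big(Y(A)-Y(0)\big)=\frac{\mathcal S(A,Y(A))}{d'(Y_j)}+o(1).
$$
By Lemma \ref{nonlin}(3), $h_0(0)$ converges to its value in the limit problem. So does $\int n_1g\dd t$, because $n_1$ converges weakly on bounded intervals and is bounded in $e^{t/2}L^2$. Let $\alpha_j$ be the value of $\alpha$ at $Y_j$. Then \eqref{Rformula}, \eqref{cA} and Lemma \ref{cubic} yield
$$
L\big(Y(A)-Y(0)\big)=\frac{907\,\alpha_j}{276480\,\Pra^2}A^2+O(|A|^3)+o(1).
$$
Combining this with \eqref{ratio} and the second formula of Lemma \ref{cubic}, we get
\begin{equation}\label{direction}
L\log\frac{\hat\tau(A)}{\hat\tau(0)}=-\beta A^2+O(|A|^3)+o(1),\qquad \beta=\frac{7\alpha_j}{192}\Big(1-\frac{907}{10080\,\Pra^2}\Big).
\end{equation}
Since $\Pra^2>\frac9{100}>\frac{907}{10080}$, we have $\beta>0$. Fix $A_1\in(0,A_0]$ so small that the term $O(|A|^3)$ is at most $\beta A_1^2/4$ when $|A|=A_1$, and put $c=\beta A_1^2/2$. For large $L$,
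\begin{equation}\label{ends}
\hat\tau(\pm A_1)\le e^{-c/L}\tau_j(L).
\end{equation}
By continuity, every $\tau$ in \eqref{window} equals $\hat\tau(A)$ for some $A\in(0,A_1)$.

{\it Step 3. Symmetry breaking.} For such $A$ we have $f_1'''(0)=4A\ne0$. Thus $u\not\equiv0$. Since the first Fourier mode of $\psi$ is nonzero, distinct rotations give distinct solutions.

Suppose that $T$ were radial. Averaging $\Delta K=v_r\partial_rT$ in $\ph$ would give $\Delta K=0$. Then $\partial_rT$ would not vanish anywhere, so $v_r=\partial_\ph f=0$. As $f$ is odd in $\ph$, this would give $f=0$, a contradiction. $\hfill\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.}
Fix $L$ and $\tau$ as in the statement.

{\it Step 1. Sign changes in the planar problem.} By \eqref{ratio} and Lemma \ref{nonlin}, $\log\tau(A,Y)=Y+O(\delta)$ in $C^1$. Increasing $L_0$ if necessary, we can solve $\tau(A,Y)=\tau$ uniquely for $Y=Y_\tau(A)$ in the interior of $\mathcal I$, for all $|A|\le A_1$. Moreover, $Y_\tau(A)-Y(A)$ has the sign of $\tau-\hat\tau(A)$.

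By \eqref{W}, the function $W(A,Y_\tau(A))$ has the sign of
$$
-d'(Y_j)\,A\,\big(\tau-\hat\tau(A)\big).
$$
The last factor is negative near $A=0$. It is positive at $A=\pm A_1$, by \eqref{ends}. Hence, for a small $A_2>0$, the signs of $W(A,Y_\tau(A))$ alternate at the four points $-A_1<-A_2<A_2<A_1$.

{\it Step 2. Bending the cylinders.} In $\Omega_{L,R}$ use the coordinates
$$
\sqrt{x_1^2+x_2^2}=R+r\cos\ph,\qquad x_3=r\sin\ph,
$$
and put $\epsilon=1/R$. We seek axisymmetric solutions without swirl. We keep \eqref{ansatz} and \eqref{bc}, except that the formula for $v$ is divided by $1+\epsilon r\cos\ph$. This makes $v$ divergence free in $\R^3$.

The heat equation and the azimuthal component of $\curl\dv\mathbb T=0$ define a map $\Phi_\epsilon$ from a ball of $\mathcal X$ to $\mathcal Z$, with the same last component as $\Phi$. Parity is preserved because of the symmetry $x_3\mapsto-x_3$. The curvature terms depend smoothly on $\epsilon$, vanish at $\epsilon=0$, and do not raise the order of the equations. So $\Phi_\epsilon$ is smooth in $\epsilon$, and $\Phi_0=\Phi$.

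By Lemma \ref{nonlin}(1) and the implicit function theorem, $\Phi_\epsilon=(0,0,A)$ is solvable for small $\epsilon$ and all $(A,Y)\in[-A_1,A_1]\times\mathcal I$. The solutions converge to the planar ones in $C^1$ with respect to $(A,Y)$. We can therefore again determine $Y$ from the condition that the ratio equals $\tau$. The four alternating signs of Step 1 persist, so $W$ vanishes for three distinct values of $A$.

In each case $\dv\mathbb T$ is curl free. Its circulation vanishes around the symmetry axis because it has no azimuthal component, and along meridian circles by reflection symmetry. Thus it is a gradient. Elliptic regularity and the scaling \eqref{scale} give three smooth solutions of \eqref{ge}, \eqref{bd}.

{\it Step 3. The solutions are distinct.} On the inner wall, \eqref{bc} shows that the mean in $\ph$ of $r\partial_rK/K$ equals $\delta(e^{(1+s)Y}-1)$. This quantity is invariant under \eqref{scale}. If two of the rescaled solutions coincided, they would therefore have the same $Y$. Before rescaling they would then have the same inner temperature $e^{-Y}$, and hence the same scaling factor. So they would have the same $f$ and the same $A$, which is not the case. $\hfill\square$

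\section{Proof of Theorem \ref{T3}}

Put $Y=\log\tau$ and
$$
\lambda=e^{-2Lx_*},\qquad t_*=Lx_*,\qquad \Lambda=\lambda r^2/T_0,\qquad \eta=T_0'/T_0,
$$
where $x_*$ ranges over a compact subset of $(-1,0)$. Then $\lambda\ge1$, $\eta=O(\delta)$, and $\Lambda$ is comparable to $e^{2(t-t_*)}$. All estimates below are uniform in $x_*$.

We take $(u,k)$ as in Lemma \ref{force}. As before, reflection symmetry allows us to replace the momentum equation by its curl. The equations in \eqref{eig} become
\begin{equation}\label{eig1}
a'+w=z',\qquad z'=\eta a+\Lambda T_0^{-s}\mathfrak h,\qquad \Gamma'=\lambda r^2\big[(b/T_0)'+w/T_0\big].
\end{equation}
We again let the inner wall move. For $\gamma\in\R$, we impose
\begin{equation}\label{eigbc}
a=w=\mathfrak h=0\ \text{ at }t=0,\qquad w=\mathfrak h=0,\quad \Gamma-\Lambda b=\delta\gamma\ \text{ at }t=-L.
\end{equation}
A solution with $\gamma\ne0$ and $a(-L)=0$ is an eigenfunction of \eqref{eig}.

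Set $\xi=a-z$. Then $w=-\xi'$ and $b=-(\xi+\xi'+z)$, and \eqref{Gamma} reads
$$
\Gamma=-\big(\mu_0(\xi''+z')\big)'+2\mu_0(2\xi'+z')+\delta\alpha G_0z.
$$
Thus \eqref{eig1}--\eqref{eigbc} is a regular linear system for $(\xi,\xi',\xi'',\xi''',\mathfrak h,z)$ with six boundary conditions. Let $\phi\in H^2$ satisfy $\phi(0)=\phi'(0)=\phi'(-L)=0$. Multiplying the last equation of \eqref{eig1} by $\phi$ and integrating by parts, we get
\begin{equation}\label{weak}
\begin{aligned}
&\int\Big[\mu_0(\xi''+z')\phi''+2\mu_0(2\xi'+z')\phi'+\delta\alpha G_0z\phi'\Big]\dd t\\
&\qquad+\int\Lambda\Big[(\xi+z)\phi+(\xi+\xi'+z)(\phi+\phi')\Big]\dd t=-\delta\gamma\,\phi(-L).
\end{aligned}
\end{equation}

{\it Step 1. Energy estimate.} Define
\begin{gather*}
\mathcal N=\sup_{t\le t_*}(|\xi|+|z|),\\
\mathcal E=\int\Big[|\xi''|^2+|\xi'|^2+|z'|^2+\Lambda\big(\xi^2+|\xi'|^2+z^2\big)\Big]\dd t.
\end{gather*}
Since $\Lambda\gtrsim1$ for $t\ge t_*$,
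\begin{equation}\label{L2}
\int(\xi^2+z^2)\dd t\lesssim L\mathcal N^2+\mathcal E.
\end{equation}
Multiply the second equation of \eqref{eig1} by $T_0^{1+s}z'$. Because $\mathfrak h$ vanishes at both ends, $\int r^2\mathfrak hz'\dd t=-\int r^2z^2\dd t$. Hence
\begin{equation}\label{zest}
\int\big(|z'|^2+\Lambda z^2\big)\dd t\lesssim\delta^2\int a^2\dd t\lesssim\delta\mathcal N^2+\delta^2\mathcal E.
\end{equation}

The same equation can be written as $(r^2\mathfrak h')'-r^2\Lambda T_0^{-s}\mathfrak h=r^2\eta a$. Let $\zeta$ solve its homogeneous version, with $\zeta(0)=1$ and $\zeta(-L)=0$. The maximum principle gives $0\le\zeta\le1$, and Green's identity gives $z(0)=\mathfrak h'(0)=\int r^2\eta a\zeta\dd t$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{z0}
\lambda z(0)^2\lesssim\delta^2\lambda\int r^2a^2\dd t\lesssim\delta^2\mathcal E.
\end{equation}

Fix a smooth function $\chi_0$ supported in $[-1,0]$, with $\chi_0(0)=1$ and $\chi_0'(0)=0$. Since $\xi(0)=-z(0)$, we may take $\phi=\xi+z(0)\chi_0$ in \eqref{weak}. The terms quadratic in $\xi$ are
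$$
\int\Big[\mu_0|\xi''|^2+4\mu_0|\xi'|^2+\Lambda\big(\xi^2+(\xi+\xi')^2\big)\Big]\dd t,
$$
and they control the part of $\mathcal E$ that involves $\xi$. By \eqref{L2}--\eqref{z0}, all other terms on the left are $O\big((\delta^{1/2}\mathcal N+\delta\mathcal E^{1/2})\mathcal E^{1/2}\big)$. The right side is at most $\delta|\gamma|\mathcal N$ in absolute value. Adding \eqref{zest}, we conclude that for small $\delta$
\begin{equation}\label{energy}
\mathcal E\lesssim\delta(\mathcal N^2+\gamma^2).
\end{equation}

{\it Step 2. Passage to the limit.} Consider a sequence of solutions with $\delta\to0$, $x_*\to x_\infty$, $\gamma\to\gamma_\infty$, and $\mathcal N$ bounded. By \eqref{energy}, $\xi$ and $z$ are bounded in $H^1(-1,0)$ as functions of $x=\delta t$. Along a subsequence they converge weakly in $H^1$ and uniformly. Since $\int_{t_*}^0(\xi^2+z^2)\dd t\lesssim\delta$, the limits vanish on $[x_\infty,0]$.

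On compact subsets of $[-1,x_\infty)$ we have $L^2\Lambda\to0$ uniformly. There also $|\mathfrak h|\le\mathcal N$, because $\mathfrak h(t)=\int_{-L}^te^{-2(t-t')}z(t')\dd t'$. So the second equation of \eqref{eig1} gives, in the limit, $\partial_yz=a$, where $y=\log T_0$.

Next take in \eqref{weak} a fixed smooth function $\phi(x)$ that is constant near $x=-1$ and supported in $[-1,x_\infty)$. Divide by $\delta$. The term with $\phi''$ is then $O(\delta)$, by \eqref{energy}, and the terms with $\Lambda$ tend to zero. We obtain
$$
\int_{-1}^{x_\infty}\big[2\mu_0(2\partial_x\xi+\partial_xz)+\alpha G_0z\big]\partial_x\phi\dd x=-\gamma_\infty\phi(-1).
$$
Hence the bracket equals $\gamma_\infty$. Let $y_\infty$ be the value of $y$ at $x_\infty$. Using $\xi=a-z$ and $a=\partial_yz$, we find
\begin{equation}\label{eiglim}
4\partial_y^2z-2\partial_yz+\sigma z=\frac{\gamma_\infty}{\Pra\,\alpha}\,e^y\quad(y<y_\infty),\qquad z=\partial_yz=0\ \text{ at }y=y_\infty.
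\end{equation}

{\it Step 3. Solvability and the eigenvalues.} We claim that $\mathcal N\lesssim|\gamma|$ for small $\delta$. Otherwise there is a sequence with $\mathcal N=1$ and $\gamma\to0$. By \eqref{eiglim} its limit is zero, which contradicts the uniform convergence.

By the claim and \eqref{energy}, the problem with $\gamma=0$ has only the zero solution. Therefore \eqref{eig1}--\eqref{eigbc} is uniquely solvable for every $\gamma$, and the solution is continuous in $x_*$. Take $\gamma=\Pra\,\alpha$. The solution of \eqref{eiglim} is $z=e^{y_\infty}Z(y-y_\infty)$. So, for each fixed $x_*$,
\begin{equation}\label{aL}
a(-L)\longrightarrow e^{-Y}d\big(Y+y(x_*)\big)\qquad\text{as }L\to\infty,
\end{equation}
where $y(x)=\frac1{1+s}\log\big(1+(1-\tau^{-1-s})x\big)$ increases from $-Y$ to $0$ on $[-1,0]$.

Suppose that $\tau_j<\tau$. Then $Y+y(x_j)=Y_j$ at the point
$$
x_j=-\frac{1-(\tau_j/\tau)^{1+s}}{1-\tau^{-1-s}}\in(-1,0).
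$$
By Lemma \ref{zeros}, the limit in \eqref{aL} changes sign at $x_j$. For every small $\theta>0$ and all large $L$, the function $a(-L)$ therefore has opposite signs at $x_*=x_j-\theta$ and $x_*=x_j+\theta$, and it vanishes in between. The corresponding $\lambda=e^{-2Lx_*}$ is a positive eigenvalue of \eqref{eig}. Letting $\theta$ tend to zero slowly as $L\to\infty$, we obtain eigenvalues $\lambda_j$ with $(\log\lambda_j)/(2L)\to-x_j$. This proves Theorem \ref{T3}. $\hfill\square$

\end{document}
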